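\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\ks}{k^{\mathrm{sep}}}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\title[The complete list of Sarkisov links]{The complete list of Sarkisov links between regular surfaces over an arbitrary field}
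\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Sarkisov links between regular two-dimensional Mori fibre spaces over any field $k$, assuming neither rationality nor geometric integrality. Iskovskikh's list must be enlarged exactly when $k$ has characteristic $2$ and $[k:k^2]\geq4$, and we determine the fields over which each additional link exists. We also classify rational Mori fibre spaces up to isomorphism. As an application, we describe all birational maps between geometrically non-reduced Mori fibre spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to complete the explicit Sarkisov program for regular surfaces. Over a perfect field, the links between two-dimensional Mori fibre spaces were listed by Iskovskikh \cite{Isk96}. Bernasconi, Fanelli, Schneider and Zimmermann \cite{BFSZ} proved the Sarkisov program over every field. Their main theorem says that, for \emph{rational} surfaces, the types of Mori fibre spaces and of links are those found by Iskovskikh. They also recover his numerical list of links for \emph{geometrically integral} surfaces.

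Two questions remain. First, a regular surface can be geometrically non-reduced, as happens for generic fibres of Mori fibrations over bases of dimension at least $2$. What are the links between such surfaces? Second, which rational Mori fibre spaces and links does a given field actually carry?

\subsection*{The list of links}
A link that is not an elementary transformation of a conic bundle is defined by the two extremal contractions of a regular del Pezzo surface $S$ of Picard rank $2$. In characteristic $2$, put $\pdeg(k)=\log_2[k:k^2]$. A regular conic is \emph{wild} if it is not smooth. A \emph{twisted Fermat quadric} is a regular surface that becomes a quadric $\sum a_ix_i^2=0$ over $\ks$. The quotients $W/D$ by free derivations, and among them the surfaces $Z_{16}$ of degree $16$, are defined in Section~\ref{s:covers}. Our main result is the following.

\begin{thmA}[cf.\ Propositions \ref{p:I}, \ref{p:IV}, \ref{p:converse} and \ref{p:exist}]
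Let $k$ be any field, and consider the link defined by a regular del Pezzo surface $S$ with $H^0(S,\OO_S)=k$ and $\rho(S)=2$. Either $S$ is geometrically integral and the link is on Iskovskikh's list, or $\operatorname{char}k=2$ and $S$ lies in exactly one of the following families.

\smallskip\noindent Links of type \textup{I} and \textup{III}:
\begin{enumerate}[leftmargin=16mm]
\item[\textup{(A1)}] $S$ is the blow-up of a point of degree $2$ on a twisted Fermat quadric. Here $K_S^2=6$, and $S$ is a conic bundle over a smooth conic.
\item[\textup{(A2)}] $S$ is the blow-up of a point of degree $4$ on a surface $Z_{16}$. Here $K_S^2=12$, and $S$ is a conic bundle over a wild conic.
\end{enumerate}
Links of type \textup{IV}:
\begin{enumerate}[leftmargin=16mm]
\item[\textup{(A3)}] $S$ is a product of two conics, at least one of them wild. Here $K_S^2=8$.
\item[\textup{(A4)}] $S$ is a double cover $w^2=\sum a_ix_i^2$ of a smooth quadric in $\PP^3_k$ of Picard rank $2$. Here $K_S^2=4$, and both bases are smooth conics.
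\item[\textup{(A5$_n$)}] $S=W/D$, where $W$ is a smooth quadric of Picard rank $2$ over an extension of $k$ of degree $2^n$, $n\geq2$, and $D$ is a free derivation. Here $K_S^2=2^n$, and both bases have genus one.
\end{enumerate}
Conversely, every regular surface of one of these forms defines such a link. Over a field $k$ of characteristic $2$, a family is non-empty if and only if $\pdeg(k)\geq r$, where
\[
\begin{array}{c|ccccc}
\text{family}&\textup{(A1)}&\textup{(A2)}&\textup{(A3)}&\textup{(A4)}&\textup{(A5$_n$)}\\ \hline
r&3&3&2&3&n
\end{array}
\]
\end{thmA}

Thus Iskovskikh's list is complete over $k$ if and only if $\operatorname{char}k\neq2$ or $\pdeg(k)\leq1$. The links over $\Spec k$ have finitely many numerical types if and only if $\operatorname{char}k\neq2$ or $\pdeg(k)<\infty$.

The proof starts from the description of the normalised base change of a del Pezzo surface \cite{PW22,BT22,Tan24}. It then uses Ekedahl's inseparable covers \cite{Eke88}, which Maddock \cite{Mad16} applied to regular del Pezzo surfaces.

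The closest recent work is Tanaka's \cite{Tan26}. He found del Pezzo surfaces of index $2$ and degree $16$, and showed that they are doubly covered by a plane. He also proved that irregular del Pezzo surfaces of Picard rank $2$ have $\chi(\OO)=0$ and are doubly covered by a normal quadric, and he constructed irregular surfaces of unbounded degree from derivations. We claim no novelty for these facts, although we prove the cases that we use. What Theorem~A adds is the exhaustive list of links, with their centres and bases, and the exact condition on $k$ for each of them.

\subsection*{Rational surfaces}
Our second result turns the list of types in \cite[Theorem~C]{BFSZ} into a classification up to isomorphism. Field extensions are taken up to $k$-isomorphism and may be inseparable.

\begin{thmB}[cf.\ Proposition \ref{p:centres} and Section \ref{s:rational}]
Let $k$ be any field.
\begin{enumerate}
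\item Apart from $\PP^2_k$ and the Hirzebruch surfaces, the isomorphism classes of rational Mori fibre spaces over $k$ are in bijection with the following data.
\begin{center}
\begin{tabular}{l|l}
quadrics of Picard rank $1$&quadratic extensions\\
sextics of Picard rank $1$&pairs of a quadratic and a cubic extension\\
quintics of Picard rank $1$&quintic extensions\\
conic bundles with $K^2=5$&quartic extensions\\
conic bundles with $K^2=6$&ordered pairs $(K,K')$ of quadratic extensions
\end{tabular}
\end{center}
In the last line, a pair with $K\simeq K'$ inseparable is counted twice.
\item Suppose that $k$ is infinite. Let $X$ be a rational del Pezzo surface of Picard rank $1$ and $L/k$ a finite extension. Some link from $X$ is centred at a point with residue field $L$ if and only if either $L/k$ is simple and $[L:k]<K_X^2$, or $X\simeq\PP^2_k$ and $[L:k]=4$.
\end{enumerate}
\end{thmB}

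For smooth surfaces, part (1) is known by Galois descent; see \cite[Theorem~3.1.3]{Sko01} and \cite{Blu10,SZ21}. We replace descent by a comparison of the links centred at two rational points. Part (2) extends the examples of \cite[Section~7]{BFSZ} to all such surfaces and all residue fields. We do not address (2) over finite fields.

\subsection*{Applications}
For geometrically non-reduced del Pezzo surfaces of Picard rank $1$, \cite[Theorem~B]{BFSZ} gives non-rationality. Theorem~A yields all their Mori models. A birational map of conic bundles is \emph{fibrewise} if it induces an isomorphism of the bases.

\begin{thmC}[cf.\ Section \ref{s:app}]
Let $X\to B$ be a geometrically non-reduced Mori fibre space, and let $\varphi\colon X\rat X'$ be a birational map to a Mori fibre space $X'\to B'$.
\begin{enumerate}
\item If $B$ is a point, then $\varphi$ is an isomorphism or a single link in \textup{(A1)} or \textup{(A2)}. Hence $\Bir(X)=\Aut(X)$, and $X$ is the only del Pezzo surface of Picard rank $1$ in its birational class. It fails to be birationally super-rigid exactly when it is a surface $Z_{16}$ or a twisted Fermat quadric with a point of degree $2$.
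\item If $B$ is a curve and some fibre is smooth, then $\varphi$ is fibrewise, with one exception: $B$ is a wild conic, $B'$ is a smooth conic, $X'\simeq B\times B'$, and $\varphi$ is fibrewise for the projection $X'\to B$. Hence $\Bir(X)$ preserves the fibration.
\item If $B$ is a curve and no fibre is smooth, then $\varphi$ is an isomorphism of surfaces, unless $X$ lies in \textup{(A1)} or \textup{(A2)} or is the product of a smooth and a wild conic. In these cases one link leads to \textup{(1)} or \textup{(2)}.
\end{enumerate}
\end{thmC}

The birational geometry of Fermat quadrics was studied earlier, by means of quadratic forms, by Totaro \cite{Tot08}.

Section~\ref{s:prelim} states the results that we quote, and Section~\ref{s:covers} treats inseparable double covers. The links are classified in Section~\ref{s:class} and constructed in Section~\ref{s:exist}. Section~\ref{s:rational} classifies the rational Mori fibre spaces, and Section~\ref{s:app} proves Theorem~C.

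\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
\begin{enumerate}
\item The field $k$ has characteristic $p\geq0$. Mori fibre spaces and del Pezzo surfaces over $k$ are regular projective surfaces $X$ with $H^0(X,\OO_X)=k$. In particular they are geometrically irreducible, and $k$ is algebraically closed in $k(X)$.
\item Points are closed. Degrees, intersection numbers and Euler characteristics are computed over $k$, or over the algebraically closed field after a base change. The Riemann--Roch formula reads $\chi(A)=\chi(\OO_X)+\frac12A\cdot(A-K_X)$.
\item The blow-up of a point $z$ of degree $d$ has exceptional curve $E\simeq\PP^1_{k(z)}$, with $E^2=K\cdot E=-d$.
\item A regular projective curve $B$ with $H^0(\OO_B)=k$ and genus $h^1(\OO_B)=0$ is a plane conic. If it is wild, then $p=2$ and it has an equation $x_0^2+a_1x_1^2+a_2x_2^2=0$, so it is geometrically a double line.
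\item On the Hirzebruch surface $\FF_m$, we denote by $\Phi$ a fibre and by $\Sigma$ a section with $\Sigma^2=-m$. For $m=0$ either ruling may be used.
\end{enumerate}

\subsection{Sarkisov links}
Every birational map between Mori fibre spaces is a composition of links and isomorphisms of Mori fibre spaces \cite[Theorem~A]{BFSZ}. There are two kinds of links \cite[Sections~3.2 and~5.2]{BFSZ}.
\begin{itemize}
\item An \emph{elementary transformation} of a Mori conic bundle is fibrewise. Its centre lies on a smooth fibre.
\item A \emph{link over $\Spec k$} passes from one extremal contraction of a del Pezzo surface $S$ of Picard rank $2$ to the other. Its type is II if both contractions are birational, IV if both are conic bundles, and I or III otherwise.
\end{itemize}
The fibres of a Mori conic bundle $X\to B$ are integral conics \cite[Section~4.2]{BFSZ}. In particular $h^1(\OO_X)=h^1(\OO_B)$.

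For geometrically integral $S$, the links are listed in \cite[Sections~5.1--5.3]{BFSZ}; this is what we call Iskovskikh's list. In type IV, the bases have genus $0$ and $K_S^2\in\{1,2,4,8\}$. In type I, one blows up a point of degree $d$ on a surface $Z$ with $(K_Z^2,d)=(9,1),(9,4),(8,2)$ or $(4,1)$. In type II we need only the following rows, where $H$ is the ample generator of $N^1(Z)$.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c|c}
Z&d&\text{contracted curve}&\text{degree of its image}&K^2\text{ of the target}\\ \hline
\PP^2&3&3H-2E&3&9\\
\PP^2&5&2H-E&1&5\\
\text{quadric}&3&H-E&1&6\\
K_Z^2=6&1&H-3E&3&8\\
K_Z^2=5&1&2H-5E&5&9
\end{array}
\end{equation}

\begin{theorem}[{\cite[Theorems B and C, Sections 4.1, 7.2 and 7.3]{BFSZ}}]\label{t:rat}
Let $k$ be any field.
\begin{enumerate}
\item A rational Mori fibre space is $\PP^2_k$, a Hirzebruch surface, a quadric, sextic or quintic del Pezzo surface of Picard rank $1$, the blow-up of a point of degree $4$ on $\PP^2_k$, or the blow-up of a point of degree $2$ on such a quadric.
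\item A rational del Pezzo surface $X$ of Picard rank $1$ is geometrically normal with canonical singularities. If $K_X^2\leq6$, then $K_X$ generates $N^1(X)$.
\item A point of $\PP^2_k$ of degree $3$, $4$ or $5$ is the centre of a link if and only if it lies on no line. In degree $3$, the centres of the link and of its inverse have isomorphic residue fields. Every point of degree $2$ on a rational quadric of Picard rank $1$ is the centre of a link.
\end{enumerate}
\end{theorem}

In case (2), the divisor $-K_X$ is very ample \cite{Dem80}, and $X(k)\neq\emptyset$ by the Lang--Nishimura theorem.

\subsection{Normalised base change}
Let $X$ be a normal projective surface with $H^0(\OO_X)=k$. Its \emph{normalised base change} is the normalisation $Y$ of $(X_{\bar k})_{\rm red}$, with the natural map $\nu\colon Y\to X$. For $p=2$, let $2^\epsilon$ be the length of $X_{\bar k}$ at its generic point. The integer $\epsilon$ is a birational invariant, and it vanishes if and only if $X$ is geometrically reduced. For Cartier divisors we have
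\begin{equation}\label{eq:eps}
A\cdot A'=2^\epsilon\,\nu^*A\cdot\nu^*A'.
\end{equation}

\begin{theorem}\label{t:nbc}
With this notation, the following hold.
\begin{enumerate}
\item $K_Y+C\sim\nu^*K_X$ for an effective Weil divisor $C$, which is zero if and only if $X$ is geometrically normal.
\item If $X$ is a del Pezzo surface which is not geometrically normal, then $\rho(X)\leq\rho(X_{\ks})=\rho(Y)\leq2$. If $\rho(Y)=2$, then $p=2$, $Y\simeq\FF_m$ for some $m$, and $C\sim\Sigma$ or $C\sim\Sigma+\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Theorem~4.2]{Tan18}, applied to the regular locus of $X$; this suffices because $X_{\bar k}$ is $S_2$. Part (2) is \cite[Theorem~4.6]{Tan24}, reproduced in \cite[Section~4.1]{BFSZ}.
\end{proof}

We also use the conductor formula \cite[Proposition~2.3]{Rei94}. If $\mu\colon W'\to W$ is the normalisation of an integral Gorenstein surface, then $\mu^*K_W\sim K_{W'}+\Delta$, where $\Delta$ is effective and vanishes only if $W$ is normal.

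\begin{lemma}\label{l:pdeg}
Let $p=2$ and let $X\subset\PP^N_k$ be a regular complete intersection, one of whose equations is $\phi=\sum a_ix_i^2$. Then $\pdeg(k)>\dim X$.
\end{lemma}

\begin{proof}
Suppose that $r=\pdeg(k)\leq\dim X$. Write $da_i=\sum_{j=1}^rc_{ij}\,dt_j$ in a basis of $\Omega_{k/\FF_2}$. The $r$ forms $\sum_ic_{ij}x_i^2$ have a common zero $x\in X$. Let $(\OO,\mathfrak m)$ be the local ring of $\PP^N_k$ at $x$. After dehomogenising, $d\phi=0$ in $\Omega_{\OO/\FF_2}\otimes k(x)$. Since $\FF_2$ is perfect, $\mathfrak m/\mathfrak m^2$ injects into this space. So $\phi\in\mathfrak m^2$, and $X$ is not regular at $x$.
\end{proof}

\section{Inseparable double covers}\label{s:covers}

In this section $p=2$. The method is that of \cite{Eke88,Mad16}; see also \cite{Tan26}.

\subsection{Quotients by derivations}

\begin{definition}
Let $L/k$ be a finite extension. Let $W$ be $\PP^2_L$ or a smooth quadric in $\PP^3_L$, with homogeneous coordinate ring $R$. A $k$-derivation $D\colon R\to R$ of degree $1$ induces maps $\OO_W(m)\to\OO_W(m+1)$. We call $D$ a \emph{free derivation} if $D^2=0$, $\ker(D|_L)=k$, and $D(\OO_W)$ generates $\OO_W(1)$. The \emph{quotient} $W/D$ is the space $W$ with the sheaf of rings $\ker(D|_{\OO_W})$.
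\end{definition}

Since $D$ kills squares, we have $L^2\subset k$. Hence $[L:k]=2^n$ with $n\leq\pdeg(k)$.

\begin{lemma}\label{l:quot}
The quotient $X=W/D$ is a del Pezzo surface over $k$ with $\rho(X)=\rho(W)$. The map $f\colon W\to X$ is a flat double cover, and there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\OO_X\to f_*\OO_W\xrightarrow{D}M\to0,\qquad f^*M=\OO_W(1).
\end{equation}
If $W$ is a plane, then $K_X^2=2[L:k]$. If $W$ is a quadric, then $K_X^2=[L:k]$ and $h^1(\OO_X)=1$. If $[L:k]\geq4$, then $X$ is geometrically non-reduced.
\end{lemma}

\begin{proof}
Since $\OO_X\supset k\cdot\OO_W^2$, the space $X$ is a proper $k$-scheme and $f$ is a finite universal homeomorphism. So $\rho(X)=\rho(W)$. Also $H^0(\OO_X)=\ker(D|_L)=k$.

Locally, choose $t$ such that $s=Dt$ generates $\OO_W(1)$. Then $Ds=0$, and $\partial=s^{-1}D$ is a derivation of $\OO_W$ with $\partial^2=0$ and $\partial t=1$. Hence $\OO_W=\OO_X\oplus\OO_Xt$. This gives \eqref{eq:seq}, with $M=\OO_Xs$ locally, and $X$ is regular by flat descent.

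By duality, $f^*\omega_X=\omega_W(1)$. This is $\OO(-2)$ for a plane and $\OO(-1)$ for a quadric. So $-K_X$ is ample and has the stated degree. For a quadric we have $M\equiv-K_X$, whence
\[
[L:k]=\chi(\OO_X)+\chi(M)=2\chi(\OO_X)+K_X^2 .
\]
Thus $\chi(\OO_X)=0$, that is, $h^1(\OO_X)=1$.

Finally, $k(X)\otimes_kL$ is a local Artin ring whose residue field lies in $k(W)$, so has degree at most $2$ over $k(X)$. It is not reduced if $[L:k]\geq4$.
\end{proof}

\begin{example}[The surfaces $Z_{16}$]\label{e:Z}
Let $L=k(\alpha_1,\alpha_2,\alpha_3)$ have degree $8$, with $\alpha_i^2\in k$. On $L[x_1,x_2,x_3]$, the derivation $D=\sum x_i\,\partial/\partial\alpha_i$ is free. A \emph{surface $Z_{16}$} is a quotient $\PP^2_L/D$ of this form. It has degree $16$ and Picard rank $1$.
\end{example}

\begin{lemma}\label{l:plane}
If $[L:k]=8$, then every free derivation on $\PP^2_L$ has this form in suitable coordinates.
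\end{lemma}

\begin{proof}
Write $L=k(\alpha_1,\alpha_2,\alpha_3)$ and put $x_i=D\alpha_i$. Then $Dx_i=0$, so it suffices to show that the $x_i$ are linearly independent over $L$. They are non-zero. If $x_2=cx_1$ with $c\in L$, then $Dc=0$. So $c\in k$ and $\alpha_2-c\alpha_1\in k$, which is absurd.

Suppose that the $x_i$ span a pencil. They then generate the ideal $\mathfrak m$ of an $L$-point. Near this point, the derivation $\partial$ of the previous proof kills the generators $x_i/s$ of $\mathfrak m$ and maps $L$ into $\mathfrak m$. It therefore maps the local ring $L+\mathfrak m$ into $\mathfrak m$, contradicting $\partial t=1$.
\end{proof}

\subsection{Covers from non-vanishing}

\begin{proposition}\label{p:cover}
Let $X$ be a del Pezzo surface whose normalised base change $Y$ is $\PP^2$ or $\PP^1\times\PP^1$. Let $A$ be an ample divisor such that $H^1(X,-A)\neq0$ and $\nu^*A-C$ is nef. Then $\nu^*A\sim C$.

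Moreover, there is a flat inseparable double cover $f\colon W\to X$ such that $f_*\OO_W/\OO_X\simeq\OO_X(A)$, $K_W\sim f^*(K_X-A)$, and $W$ is a form of $Y$ over $L=H^0(\OO_W)$. If $f^*A$ embeds $W$ as a plane or a quadric, then $X=W/D$ for a free derivation $D$.
\end{proposition}

\begin{proof}
By Serre duality and Serre vanishing, there is a largest $e\geq0$ with $H^1(X,-2^eA)\neq0$. Put $M=\OO_X(2^eA)$, and let $(\eta_{ij})$ be a non-trivial cocycle with values in $M^{-1}$. Then $\eta_{ij}^2=c_i-c_j$ for local sections $c_i$ of $M^{-2}$. The equations $t_i^2=c_i$, glued by $t_i-t_j=\eta_{ij}$, define a flat double cover $f\colon W\to X$. It is Gorenstein, with $f_*\OO_W/\OO_X\simeq M$ and $K_W\sim f^*(K_X-2^eA)$. If one $c_i$ were the square of a rational section, then all of them would be squares of regular sections, and $(\eta_{ij})$ would be trivial. So $W$ is integral.

Let $W'$ be the normalisation of $W$, put $L=H^0(\OO_{W'})$, and let $V$ be the normalised base change of $W'$ over $L$. The induced map $g\colon V\to Y$ is finite and purely inseparable of degree at most $2$. The conductor formula and Theorem~\ref{t:nbc}(1) give
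\[
K_V+\Delta\sim g^*(K_Y-N),\qquad N=2^e\nu^*A-C .
\]
Here $N$ is nef and $\Delta$ is effective. Moreover $\Delta=0$ only if $W=W'$ is geometrically normal over $L$.

Suppose that $\deg g=2$. Then $\bar k(V)=\bar k(Y)(\sqrt\phi)$ with $d\phi\neq0$. Let $\Gamma_0\subset Y$ be a general line, or a general member of a suitable ruling, so that $d\phi|_{\Gamma_0}\neq0$. The curve $\Gamma=g^*\Gamma_0$ is then integral and nef, and lies in the smooth locus of $V$. Adjunction gives the contradiction
\[
-2\leq(K_V+\Gamma)\cdot\Gamma\leq2(K_Y+\Gamma_0)\cdot\Gamma_0=-4 .
\]
So $V=Y$ and $\Delta+N\sim0$. This forces $\Delta=0$, $e=0$ and $\nu^*A\sim C$, and $W$ is a form of $Y$.

Locally $\OO_W=\OO_X\oplus\OO_Xt$ with $t^2\in\OO_X$. Hence the projection $f_*\OO_W\to M\subset f_*f^*M$ is an $\OO_X$-linear derivation. Twisting it by the powers of $M$ gives a derivation $D$ of $\bigoplus_mH^0(W,f^*M^m)$. Under the last hypothesis this ring is $R$, and $D$ is free with quotient $X$.
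\end{proof}

\section{Classification of Sarkisov links}\label{s:class}

In this section $S$ is a del Pezzo surface of Picard rank $2$ which is not geometrically normal. By Theorem~\ref{t:nbc}, we have $p=2$, $Y=\FF_m$ and $C\sim\Sigma+c\Phi$ with $c\in\{0,1\}$. Therefore
\begin{equation}\label{eq:K}
-\nu^*K_S\sim\Sigma+(m+2-c)\Phi .
\end{equation}
As $Y$ has at most one negative curve, so does $S$. In particular, the link defined by $S$ is not of type II.

\subsection{Links of type I and III}
Suppose that the two contractions of $S$ are a conic bundle $\pi\colon S\to B$ and the blow-up $\sigma\colon S\to Z$ of a point $z$ of degree $d$, with exceptional curve $E$.

\begin{lemma}\label{l:num}
One of the following holds.
\begin{enumerate}
\item $Z$ is geometrically normal, and $(K_Z^2,d)=(9,4)$ or $(8,2)$.
\item $Z$ is not geometrically normal, $m=c=1$, $\nu^*E=\Sigma$, $d=2^\epsilon$ and $K_Z^2=4d$. The normalised base change of $Z$ is $\PP^2$, and its divisor $C_Z$ is a line.
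\end{enumerate}
\end{lemma}

\begin{proof}
The map from $Y$ to the normalised base change of $Z$ is birational and contracts $\nu^*E$. So $m\geq1$ and $\nu^*E=e\Sigma$ for an integer $e\geq1$. The class of $C_Z$ is the push-forward of the class of $C$. Hence $Z$ is geometrically normal if and only if $c=0$.

The pull-back of $-\sigma^*K_Z=-K_S+E$ has degree $0$ on $\Sigma$. By \eqref{eq:K}, this means $em=2-c$. So $(c,m,e)$ is $(0,1,2)$, $(0,2,1)$ or $(1,1,1)$. In these cases $-K_Z$ pulls back to $3(\Sigma+\Phi)$, $2(\Sigma+2\Phi)$ and $2(\Sigma+\Phi)$ respectively. The values of $K_Z^2$ and $d=-E^2$ follow from \eqref{eq:eps}.
\end{proof}

It remains to bound $\epsilon$, which we do by looking at the map $E\to B$.

\begin{proposition}\label{p:I}
If $S$ is geometrically non-reduced, then it lies in \textup{(A1)} or \textup{(A2)}.
\end{proposition}

\begin{proof}
We are in case (2) of Lemma~\ref{l:num}, with $d\geq2$. Let $F\in N^1(S)_{\mathbb Q}$ be the pull-back of a class of degree $1$ on $B$, so that $-K_S\cdot F=2$. Since $\nu^*(-K_S-E)\sim2\Phi$, the class $-K_S-E$ is a multiple of $F$. Intersecting it with $F$ and with $E$ gives
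\begin{equation}\label{eq:EF}
E\cdot F=2,\qquad -K_S\equiv E+dF .
\end{equation}

If $H^1(Z,K_Z)\neq0$, then Proposition~\ref{p:cover} applies to $A=-K_Z$ and gives $\OO_{\PP^2}(2)\simeq\OO_{\PP^2}(1)$, which is absurd. So $h^1(\OO_B)=h^1(\OO_S)=h^1(\OO_Z)=0$, and $B$ is a conic.

Put $K=k(z)$. By \eqref{eq:EF}, the field $k(E)=K(t)$ has degree $2$ over $k(B)$. As $k$ is algebraically closed in $k(B)$ and $K\neq k$, the compositum $K\cdot k(B)$ is all of $K(t)$. So $E$ maps birationally onto the reduction of the irreducible conic $B_K$. Counting the dimension of $K\otimes_kk(B)$ over $k(B)$, we get two cases:
\begin{itemize}
\item $B_K$ is reduced and $d=2$. Then $B_K$ is birational to $\PP^1_K$, so $B$ is smooth.
\item $B_K$ is a double line and $d=4$. Then $B$ is wild.
\end{itemize}

Suppose that $d=4$, and put $H=\sigma_*\pi^*(-K_B)$. By \eqref{eq:EF} we have $-K_Z\equiv2H$. So $H^2=4$ and $\chi(-H)=1+\frac12(4-8)=-1$. Thus $H^1(Z,-H)\neq0$, and Proposition~\ref{p:cover} applies to $A=H$. The cover $W$ is a form of $\PP^2$ with $-K_W\equiv3f^*H$. Hence $W=\PP^2_L$, and $[L:k]=(f^*H)^2=8$. By Lemma~\ref{l:plane}, $Z$ is a surface $Z_{16}$.

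Suppose that $d=2$. We must show that $Z_{\ks}$ is a Fermat quadric. Since $\rho(S_{\ks})=2$, we may assume that $k=\ks$, so $B=\PP^1_k$. Let $\Gamma\subset Z$ be the image of the fibre over a rational point. By \eqref{eq:EF}, we have $-K_Z\equiv2\Gamma$, and $\Gamma$ has multiplicity $1$ at $z$. So $\Gamma$ is isomorphic to the fibre, which is an integral conic. The sheaf $\OO_\Gamma(\Gamma)$ has degree $2$, so it is the hyperplane bundle of this conic.

As $H^1(\OO_Z)=0$, the system $|\Gamma|$ is base point free of dimension $3$. It defines a finite map onto a non-degenerate surface $Z'\subset\PP^3_k$. Since $\Gamma^2=2$, the map is birational and $Z'$ is a quadric. Its conductor is numerically trivial, so $Z\simeq Z'$. Being geometrically non-reduced, $Z'$ has an equation $\sum a_ix_i^2=0$.
\end{proof}

\subsection{Links of type IV}
Suppose now that $S$ has two conic bundles $\pi_i\colon S\to B_i$. It has no negative curve, so $m=0$.

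\begin{proposition}\label{p:IV}
If $S$ is geometrically non-reduced, then it lies in \textup{(A3)}, \textup{(A4)} or \textup{(A5$_n$)} for some $n\geq2$. In the last two cases $c=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:eps} and \eqref{eq:K}, we have $K_S^2=2^{\epsilon+1}(2-c)\geq4$.

Suppose first that $H^1(\OO_S)\neq0$, that is, $H^1(S,K_S)\neq0$. For $A=-K_S$, the divisor $\nu^*A-C\sim(2-2c)\Phi$ is nef. Proposition~\ref{p:cover} gives $c=1$ and a cover $W$ which is a form of $\PP^1\times\PP^1$ with $-K_W\sim2f^*A$. So $f^*A$ embeds $W$ as a smooth quadric, and $S=W/D$. By Lemma~\ref{l:quot}, we have $[L:k]=K_S^2\geq4$ and $h^1(\OO_{B_i})=1$. This is (A5$_n$).

Suppose from now on that $H^1(\OO_S)=0$, so that $B_1$ and $B_2$ are conics. The surface $B_1\times B_2$ is irreducible and Gorenstein. It is also reduced. Indeed, the equation of $B_1$ does not become a square over $k(B_2)$, even up to a scalar, because $k$ is algebraically closed in this field.

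The map $\psi=(\pi_1,\pi_2)\colon S\to B_1\times B_2$ is finite, say of degree $\delta$. Let $F_i$ be the pull-back of a class of degree $1$ on $B_i$. Then $F_1\cdot F_2=\delta$ and $-K_S\cdot F_i=2$. Hence
\[
-K_S\equiv\tfrac2\delta(F_1+F_2),\qquad K_S^2=8/\delta ,
\]
and so $\delta\leq2$. If $\delta=1$, then $\psi$ is the normalisation and its conductor is numerically trivial. So $S=B_1\times B_2$, and we are in (A3).

Let $\delta=2$. Then $K_S^2=4$, which forces $c=1$. The generic fibre $G$ of $\pi_2$ is a regular conic over $K=k(B_2)$, and it maps onto $(B_1)_K$ with degree $2$. So the normalisation of $(B_1)_K$ has constant field $K$, and hence Euler characteristic at most $1$ over $K$. Therefore $(B_1)_K$ is normal, and $G\to(B_1)_K$ is flat. The line bundle $\OO_G/\OO_{(B_1)_K}$ has Euler characteristic $0$, so it has degree $-1$ (compare \cite[Section~1]{FS25}). A double line carries no line bundle of odd degree. Thus $B_1$ is smooth, and by symmetry so is $B_2$.

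Now $\psi$ is flat. Put $M^{-1}=\psi_*\OO_S/\OO$. From $\omega_S=\psi^*(\omega_{B_1\times B_2}\otimes M)$ we see that $M$ has bidegree $(1,1)$. It embeds $B_1\times B_2$ as a smooth quadric $Q\subset\PP^3_k$. Since $H^1(Q,M)=0$, the cover has an equation $w^2+\ell w+\phi=0$, with $\ell$ linear and $\phi$ quadratic. As $S_{\bar k}$ is generically non-reduced, $\ell=0$ and $\phi$ is the square of a linear form on $Q_{\bar k}$. The $x_i^2$ are linearly independent on $Q$, so $\phi=\sum a_ix_i^2$ with $a_i\in k$. This is (A4).
\end{proof}

\begin{remark}
The new links create no new elementary relations. Indeed, by Theorem~\ref{t:nbc} every del Pezzo surface of Picard rank $3$ is geometrically normal.
\end{remark}

\section{Existence of Sarkisov links}\label{s:exist}

\subsection{Geometrically non-reduced links}
Here $p=2$.

\begin{proposition}\label{p:converse}
Every regular surface $S$ of one of the forms \textup{(A1)--(A5$_n$)} is a geometrically non-reduced del Pezzo surface of Picard rank $2$, and it defines a link as described in Theorem~A. Every surface $Z_{16}$ has a point of degree $4$.
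\end{proposition}

\begin{proof}
The Picard rank, the degree and the geometric non-reducedness are clear from the descriptions and from Lemma~\ref{l:quot}. In (A3) and (A4), $-K_S$ is ample by adjunction, and in (A5$_n$) it is ample by Lemma~\ref{l:quot}. These surfaces have no negative curve, so their links are of type IV.

In (A1), we check ampleness over $\ks$. The quadric $Z$ has no rational point, since a regular rational point is smooth. So the line spanned by the centre $z$ is not contained in $Z$, and it cuts out $z$ as a scheme. Projection from this line embeds $S$ in $\PP^3\times\PP^1$, and $-K_S$ is the restriction of $\OO(1,1)$.

In (A2), let $f\colon\PP^2_L\to Z_{16}$ be the quotient map. The fibre $f^{-1}(z)$ is an $L$-scheme of degree $8$ over $k$, so it is an $L$-point. Blowing up commutes with flat base change. We thus get a finite surjection $\FF_1\to S$, under which $-K_S$ pulls back to the ample class $\Sigma+2\Phi$.

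In all cases the bases are then given by Propositions~\ref{p:I} and~\ref{p:IV}, because the families are distinguished by the type of the link, $K_S^2$ and $h^1(\OO_S)$.

Finally, the sections $x_1,x_2$ of $M$ in Example~\ref{e:Z} cut out a subscheme of $Z_{16}$ whose preimage is a reduced $L$-point. This subscheme is a point of degree $4$.
\end{proof}

\begin{proposition}\label{p:exist}
The families \textup{(A1)}, \textup{(A2)}, \textup{(A3)}, \textup{(A4)} and \textup{(A5$_n$)} are non-empty over $k$ if and only if $\pdeg(k)$ is at least $3$, $3$, $2$, $3$ and $n$, respectively.
\end{proposition}

\begin{proof}
The bounds are necessary in (A2) and (A5$_n$) because $L^2\subset k$. In the other cases, apply Lemma~\ref{l:pdeg} to the Fermat quadric over $\ks$, to the wild conic, and to $S\subset\PP^4_k$. Recall here that $\pdeg(\ks)=\pdeg(k)$.

Conversely, let $a_1,a_2,\dots$ be $2$-independent elements of $k$. Consider
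\begin{gather*}
\{x_0^2+a_1x_1^2+a_2x_2^2=0\}\times\PP^1_k,\qquad
\{x_0^2+a_1x_1^2+a_2x_2^2+a_3x_3^2=0\},\\
\{x_0(x_0+x_1)=x_2x_3,\ \ w^2=a_1x_1^2+a_2x_2^2+a_3x_3^2\}.
\end{gather*}
At each point of these surfaces some $x_i$ with $i\geq1$ is non-zero. So they are regular, by the Jacobian criterion applied to the derivations $\partial/\partial a_i$. The first lies in (A3) and the third in (A4). On the second, $x_2=x_3=0$ is a point of degree $2$, which gives (A1). Example~\ref{e:Z} and Proposition~\ref{p:converse} give (A2).

For (A5$_n$), put $k_n=\FF_2(a_1,\dots,a_n)$, $\alpha_i=\sqrt{a_i}$ and $L_n=\FF_2(\alpha_1,\dots,\alpha_n)$. Since $L_n\otimes_{k_n}k$ is a field, it suffices to treat $k=k_n$ and $L=L_n$. Let $W_n\subset\PP^3_{L_n}$ be the smooth split quadric defined by
\[
q=z(z+y)+w(x+\alpha_1w).
\]
We construct a free derivation on $W_n$ by induction on $n$. For $n=2$, set
\[
D\alpha_1=x,\qquad D\alpha_2=y,\qquad Dx=Dy=Dz=0,\qquad Dw=w^2 .
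\]
Then $Dq=xw^2+xw^2=0$. The derivation $D^2$ kills all the generators, so $D^2=0$. Clearly $\ker(D|_{L_2})=k_2$. The image of $D$ generates $\OO(1)$ wherever $(x,y)\neq(0,0)$. Where $x=y=0$ we have $z^2=\alpha_1w^2$, so $z,w\neq0$, and $D(z/w)=z$ is a generator. Hence $D$ is free.

Now let $D$ be a free derivation on $W_n$, with quotient $X$. We have $H^1(\OO_X)\neq0=H^1(\OO_{W_n})$. So \eqref{eq:seq} yields a linear form $s$ with $Ds=0$ and $s\notin D(L_n)$. Extend $D$ to $W_{n+1}$ by $D\alpha_{n+1}=s$. We still have $D^2=0$, and the image of $D$ still generates $\OO(1)$.

It remains to compute the kernel on $L_{n+1}$. Write an element of this field as $\lambda+\mu\alpha_{n+1}$, with $\lambda,\mu\in L_n\otimes_{k_n}k_{n+1}$. If $D$ kills it, then $D\mu=0$ and $D\lambda=\mu s$. The first equation gives $\mu\in k_{n+1}$. Since $s\notin D(L_n)\otimes_{k_n}k_{n+1}$, the second gives $\mu=0$ and $\lambda\in k_{n+1}$. So $D$ is free on $W_{n+1}$.
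\end{proof}

Propositions \ref{p:I}, \ref{p:IV}, \ref{p:converse} and \ref{p:exist} together prove Theorem~A.

\begin{remark}
In \cite[Section~4.2]{BFSZ}, the restriction $K_S^2\in\{1,2,4,8\}$ for surfaces with two Mori conic bundles is stated without geometric integrality. The families (A5$_n$) with $n\geq4$ show that it does not hold in that generality. The geometrically integral case, which is the one we quote, is not affected.
\end{remark}

\subsection{Links between rational surfaces}
The next statement is Theorem~B(2).

\begin{proposition}\label{p:centres}
Let $k$ be infinite, let $X$ be a rational del Pezzo surface of Picard rank $1$, and let $L/k$ have degree $n$. There is a point of $X$ with residue field $L$ whose blow-up is del Pezzo if and only if either $L/k$ is simple and $n<K_X^2$, or $X\simeq\PP^2_k$ and $n=4$.
\end{proposition}

\begin{proof}
Suppose that the blow-up $S$ is del Pezzo. Then $n<K_X^2$. If $L/k$ is not simple, then $\dim_L\Omega_{L/k}\geq2$. So $\Omega_{E/k}$ has rank at least $3$, and $S$ is nowhere smooth along $E$. Hence $S$ is not geometrically normal, while $X$ is. Lemma~\ref{l:num}(1) gives $(K_X^2,n)=(9,4)$, since quadratic extensions are simple.

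Conversely, let $n=4$. Three $k$-linearly independent elements of $L$ define a point of $\PP^2_k$ with residue field $L$ which lies on no line. Its blow-up is del Pezzo by Theorem~\ref{t:rat}(3).

Now let $L/k$ be simple with $n<K_X^2$. Choose an open set $U\subset X$ isomorphic to a principal open subset of $\mathbb A^2_k$. The Weil restriction $R_{L/k}U$ is open in $\mathbb A^{2n}_k$. Over the open locus of closed immersions $\Spec L\to U$, the universal subscheme is a relative local complete intersection. Its blow-up therefore commutes with base change. So the locus where $-\sigma^*K_X-E$ is ample on the blow-up is open. As $k$ is infinite, it suffices to show that this locus has a point over an uncountable algebraically closed field $\mathbb K\supset k$.

We have $L\otimes_k\mathbb K\simeq(\mathbb K[t]/t^q)^r$ with $qr=n$. Let $\Gamma\in|-K_{X_{\mathbb K}}|$ be general. It is a smooth curve of genus one, contained in the smooth locus. The class group of $X_{\mathbb K}$ is countable. So for very general $x_1,\dots,x_r\in\Gamma\cap U_{\mathbb K}$, no non-zero divisor $\sum b_ix_i$ has its class in the image of this group.

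Blow up the subscheme $q(x_1+\dots+x_r)$ of $\Gamma$, which is isomorphic to $\Spec(L\otimes_k\mathbb K)$. The strict transform $\Gamma'$ of $\Gamma$ is a Cartier divisor of class $-\sigma^*K_X-E$, and $\Gamma'^2=K_X^2-n>0$. It meets every exceptional curve. If another curve were disjoint from $\Gamma'$, its image would cut out on $\Gamma$ a non-zero divisor $\sum b_ix_i$, which we have excluded. So $\Gamma'$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\section{Rational Mori fibre spaces up to isomorphism}\label{s:rational}

We prove Theorem~B(1) by going through the list of Theorem~\ref{t:rat}(1). The field $k$ is arbitrary. A morphism from a finite scheme to a projective space is \emph{non-degenerate} if it factors through no hyperplane.

\begin{lemma}\label{l:trans}
Let $A$ be an algebra of dimension $m+1$, or a field of degree $m+2$, over a field $K$. Then $\PGL_{m+1}(K)$ acts transitively on the non-empty set of non-degenerate morphisms $\Spec A\to\PP^m_K$.
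\end{lemma}

\begin{proof}
Up to multiplication by $A^\times$, such a morphism is a basis of $A$ in the first case, and a basis of a hyperplane of $A$ in the second. In the second case $A^\times$ permutes the hyperplanes transitively, because $\operatorname{Hom}_K(A,K)$ has dimension $1$ over $A$.
\end{proof}

\subsection{Quadrics and conic bundles}
For a quadratic extension $K/k$ with norm $N$, let $Q_K$ be the quadric $uv=N(\xi)$ in $\PP(k\oplus k\oplus K)$. It is regular and rational, has Picard rank $1$, and contains no line.

Put $\bar t=\operatorname{Tr}(t)-t$. The map $[s:t]\mapsto[N(s):N(t):s\bar t\,]$ identifies $R_{K/k}\PP^1$ with the smooth locus of $Q_K$. This is classical if $K/k$ is separable. If it is inseparable, the charts $t=1$ and $s=1$ cover $R_{K/k}\PP^1$. They map isomorphically onto $v\neq0$ and $u\neq0$, compatibly with their intersections. The remaining point $u=v=0$ is the unique non-smooth point, and its residue field is $K$. In both cases $\PGL_2(K)$ acts on the smooth locus, and hence linearly on $Q_K$.

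\begin{lemma}\label{l:Q}
Let $[L:k]\in\{2,3\}$. The smooth points of $Q_K$ with residue field $L$ form exactly one orbit of $\PGL_2(K)$.
\end{lemma}

\begin{proof}
Since $[L:k]$ is prime, these points are the images of the $L$-points of $R_{K/k}\PP^1$ that are not $k$-points. Those are the non-degenerate morphisms $\Spec(L\otimes_kK)\to\PP^1_K$. Apply Lemma~\ref{l:trans}, noting that $L\otimes_kK$ is a field when $[L:k]=3$.
\end{proof}

\begin{proposition}\label{p:QC}
Theorem~B(1) holds for quadrics and for conic bundles.
\end{proposition}

\begin{proof}
A regular quadric with a rational point has an equation $uv=g(x,y)$. If its Picard rank is $1$, then $g$ is irreducible, so the quadric is some $Q_K$. The surface determines $K$: it is the field of definition of the rulings if $Q_K$ is smooth, and the residue field of the non-smooth point otherwise.

A conic bundle with $K^2=5$ or $6$ has a unique birational extremal contraction. So the classes with $K^2=5$ are the $\PGL_3(k)$-orbits of points of degree $4$ lying on no line. By Lemma~\ref{l:trans}, there is one orbit for each quartic extension. The classes with $K^2=6$ are given by a field $K$ and an $\Aut(Q_K)$-orbit of points of degree $2$. By Lemma~\ref{l:Q}, there is one orbit of smooth points for each quadratic extension $K'$. If $K/k$ is inseparable, the non-smooth point is one more orbit.
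\end{proof}

\subsection{Quintic and sextic surfaces}
Let $X$ be a rational del Pezzo surface of Picard rank $1$ and degree $d\in\{5,6\}$. We write $H$ for $-K_X$ and for its pull-backs.

\begin{lemma}\label{l:gen}
Every rational point of $X$ is the centre of a link.
\end{lemma}

\begin{proof}
Since $H$ is very ample, $-K=H-E$ is nef and big on the blow-up. Suppose that an integral curve $\Gamma\equiv aH-bE$ has $K\cdot\Gamma=0$. Then $a\geq1$, $b=ad$ and $\Gamma^2=-a^2d(d-1)$. By adjunction, $\Gamma^2=-2h^0(\OO_\Gamma)$. But $h^0(\OO_\Gamma)$ divides $H\cdot\Gamma=ad$. Hence $a(d-1)\leq2$, a contradiction.
\end{proof}

For distinct points $y_0,y\in X(k)$, let $S$ be the blow-up of both, with exceptional curves $e_0$ and $e$. We compare the links at $y_0$ and $y$ on $S$, using that an integral curve of negative self-intersection is determined by its class.

\begin{proposition}\label{p:5}
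Rational quintic del Pezzo surfaces of Picard rank $1$ correspond bijectively to quintic extensions of $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:table}, the link at $y_0\in X(k)$ leads to $\PP^2_k$. It produces a conic $\Gamma\simeq\PP^1_k$, the image of $e_0$, and a point $x\in\Gamma$ of degree $5$. Denote by $P(y_0)$ the isomorphism class of the pair $(\Gamma,x)$. This class determines $X$: embed $\Gamma$ as a conic, blow up $x$ and contract $\Gamma$. By Theorem~\ref{t:rat}(3), every pair occurs.

The other rational points of $X$ are the rational points $y\in\PP^2_k\setminus\Gamma$. Let $b\in\PP^1_k$ be the image of $x$ under the projection from $y$. As $x$ lies on no line, $k(b)=k(x)$. We claim that
\begin{equation}\label{eq:claim}
P(y)=(\PP^1_k,b).
\end{equation}
On $S$, the exceptional curve over $x$ is $E_x\equiv2H-5e_0$, and the class of a line is $h\equiv H-2e_0$. The fibre of $S\to\PP^1_k$ over $b$ is $E_x+T$, where $T$ is integral, $T^2=-5$ and
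\[
T\equiv5(h-e)-E_x\equiv3H-5e_0-5e .
\]
The curve $e$ is a section, so $(e,T|_e)\simeq(\PP^1_k,b)$. The curve $e_0\simeq\Gamma$ is a double cover of $\PP^1_k$, and $T|_{e_0}$ is the divisor residual to $x$ in the fibre over $b$. This divisor is the image of $x$ under the covering involution, or $x$ itself if the cover is inseparable. In both cases $(e_0,T|_{e_0})=P(y_0)$. The class of $T$ is symmetric in $e_0$ and $e$, so exchanging $y_0$ and $y$ gives the same curve $T$. Hence $(e,T|_e)=P(y)$, which proves \eqref{eq:claim}.

In particular, $L=k(x)$ depends only on $X$. It remains to show that every pair with residue field $L$ is $P(y)$ for some $y\in X(k)$. Write $x=[1:\theta:\theta^2]$, and let $\theta'\in L\setminus k$. The subspace $V=\langle1,\theta,\theta^2\rangle$ of $L$ meets $\theta'V$ non-trivially. So $\theta'=\ell_1(x)/\ell_2(x)$ for independent linear forms $\ell_1,\ell_2$. Let $y$ be their common zero. If $y\in\Gamma$, projection from $y$ shows that $(\PP^1_k,\theta')=P(y_0)$. Otherwise $(\PP^1_k,\theta')=P(y)$ by \eqref{eq:claim}.
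\end{proof}

\begin{proposition}\label{p:6}
Rational sextic del Pezzo surfaces of Picard rank $1$ correspond bijectively to pairs $(K,L)$ of a quadratic and a cubic extension of $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:table}, the link at $y_0\in X(k)$ leads to a quadric $Q_K$ with a point $x$ of degree $3$, which is necessarily smooth. Put $L=k(x)$. By Lemma~\ref{l:Q}, the pair $(K,L)$ determines $X$.

Every pair occurs. Indeed, choose $x$ on the conic $\PP^1_k\subset R_{K/k}\PP^1$. After blowing up $x$, this conic is a second exceptional curve of the first kind. So the blow-up is del Pezzo, and contracting the conic gives a sextic.

It remains to show that a second point $y\in X(k)$ gives the same pair. As $Q_K$ contains no line, $x$ lies on a unique plane section, namely the image of $e_0$. We view $y$ as a rational point of $Q_K$ outside this section. On $S$ we have $E_x\equiv H-3e_0$, and the hyperplane class of $Q_K$ is $H-2e_0$.

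The strict transform $T$ of the tangent section at $y$ is isomorphic to $\PP^1_K$. It contains no point of degree $3$, so $T\equiv H-2e_0-2e$. This class is symmetric in $e_0$ and $e$, and $T^2=-2$. Hence $y_0$ and $y$ give the same field $K=H^0(\OO_T)$.

Projection from $y$ is a morphism $S\to\PP^2_k$, given by $h\equiv H-2e_0-e$. It contracts $T$ to a point of degree $2$, and $E_x$ to a point $x'$ with residue field $L$ lying on no line. By Theorem~\ref{t:rat}(3), the link at $x'$ contracts a curve isomorphic to $\PP^1_L$. This curve avoids the point of degree $2$, so its class on $S$ is
\[
3h-2E_x\equiv H-3e .
\]
By \eqref{eq:table}, this is also the class of the curve contracted by the link from $X$ centred at $y$, since that curve has no rational point and so avoids $y_0$. The two curves coincide, and $y$ gives the same field $L$.
\end{proof}

Propositions \ref{p:QC}, \ref{p:5} and \ref{p:6} prove Theorem~B(1).

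\section{Applications to birational rigidity}\label{s:app}

Call a Mori conic bundle \emph{wild} if it has no smooth fibre.

\begin{lemma}\label{l:wild}
The conic bundles on the surfaces \textup{(A1)--(A5$_n$)} are all wild, except for the projection $B_1\times B_2\to B_1$ when $B_1$ is a wild conic and $B_2$ is a smooth conic.
\end{lemma}

\begin{proof}
This is clear in (A3). Suppose that $S\to B$ has a smooth fibre. Then it is smooth over a dense open subset of $B$. Over that subset, $Y$ is the pull-back of $S$ to the normalisation of $(B_{\bar k})_{\rm red}$. So $-\nu^*K_S$ has degree $2$ on the corresponding ruling of $Y$. In the four remaining families $c=1$, and this degree is $1$ by \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Decompose $\varphi$ into isomorphisms and as few links as possible. All the surfaces involved are geometrically non-reduced, so the links over $\Spec k$ belong to (A1)--(A5$_n$).

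A wild conic bundle $S\to B$ has no elementary transformation. The only possible link from it is the one defined by $S$ itself, when $S$ is del Pezzo. If $S\to B$ occurred in the interior of the decomposition, the two adjacent links would compose to an isomorphism of Mori fibre spaces, contradicting minimality. So wild conic bundles occur only at the two ends.

(1) A link from $X$ lies in (A1) or (A2). By Lemma~\ref{l:wild} its target is wild, so it is the last link. By Proposition~\ref{p:converse}, such a link exists exactly for the surfaces named in the statement.

(2) Elementary transformations are fibrewise and preserve the generic fibre. Suppose that another link occurs, and consider the first one. It starts from a conic bundle that is not wild. By Lemma~\ref{l:wild}, it exchanges the two projections of $B\times B'$, where $B$ is a wild conic and $B'$ is a smooth conic. Its target is wild, so it is the last link. If $X'\to B'$ equals $X\to B$, the target of $\varphi$ is not wild, so this link cannot occur.

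(3) If no link occurs, then $\varphi$ is an isomorphism. Otherwise $X$ is one of the surfaces (A1)--(A5$_n$). Outside the listed exceptions, its link is of type IV and has a wild target. So it is the only link, and $\varphi$ is an isomorphism of surfaces.
\end{proof}

\begin{thebibliography}{BFSZ}

\bibitem[BFSZ]{BFSZ} F. Bernasconi, A. Fanelli, J. Schneider and S. Zimmermann, \emph{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, arXiv:2404.03281.

\bibitem[BT22]{BT22} F. Bernasconi and H. Tanaka, \emph{On del Pezzo fibrations in positive characteristic}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[Blu10]{Blu10} M. Blunk, \emph{Del Pezzo surfaces of degree 6 over an arbitrary field}, J. Algebra \textbf{323} (2010).

\bibitem[Dem80]{Dem80} M. Demazure, \emph{Surfaces de Del Pezzo}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

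\bibitem[Eke88]{Eke88} T. Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES \textbf{67} (1988).

\bibitem[FS25]{FS25} A. Fanelli and S. Schr\"oer, \emph{The Iskovskih Theorem for regular surfaces over imperfect fields}, arXiv:2503.10151.

\bibitem[Isk96]{Isk96} V. A. Iskovskikh, \emph{Factorization of birational mappings of rational surfaces from the point of view of Mori theory}, Russian Math. Surveys \textbf{51} (1996).

\bibitem[Mad16]{Mad16} Z. Maddock, \emph{Regular del Pezzo surfaces with irregularity}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem[PW22]{PW22} Zs. Patakfalvi and J. Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. \textbf{144} (2022).

\bibitem[Rei94]{Rei94} M. Reid, \emph{Nonnormal del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

\bibitem[SZ21]{SZ21} J. Schneider and S. Zimmermann, \emph{Algebraic subgroups of the plane Cremona group over a perfect field}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021).

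\bibitem[Sko01]{Sko01} A. Skorobogatov, \emph{Torsors and rational points}, Cambridge University Press, 2001.

\bibitem[Tan18]{Tan18} H. Tanaka, \emph{Behavior of canonical divisors under purely inseparable base changes}, J. Reine Angew. Math. \textbf{744} (2018).

\bibitem[Tan24]{Tan24} H. Tanaka, \emph{Boundedness of regular del Pezzo surfaces over imperfect fields}, Manuscripta Math. \textbf{174} (2024).

\bibitem[Tan26]{Tan26} H. Tanaka, \emph{Unboundedness of regular del Pezzo surfaces over imperfect fields}, arXiv:2611.24087.

\bibitem[Tot08]{Tot08} B. Totaro, \emph{Birational geometry of quadrics in characteristic 2}, J. Algebraic Geom. \textbf{17} (2008).

\end{thebibliography}

\end{document}
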